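# The Moduli Space of Complete Embedded Constant Mean Curvature Surfaces in the Heisenberg Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complete embedded surfaces of nonzero constant mean curvature without singular points in the sub-Riemannian Heisenberg group. No assumption is made on topology, symmetry or properness, and the surfaces need only be $C^1$. Each one is a properly embedded, vertically periodic annulus. Up to left translation, they are parametrized explicitly by the loops of mean zero in the open unit disc, taken modulo shifts of the parameter. Combined with results of Ritoré and Rosales on surfaces with singular points, this gives the full list of complete embedded $C^2$ surfaces of nonzero mean curvature which are stationary for area under a volume constraint. We also determine the ends of properly embedded surfaces of nonzero constant mean curvature with compact boundary and compact singular set.

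## I. Introduction

Surfaces of constant mean curvature are the equilibria of the isoperimetric problem, and the Heisenberg group is the simplest sub-Riemannian space in which they can be studied. In this paper we determine those which are complete and embedded and have nonzero mean curvature.

For $a,b\in\mathbb C$ write $a\cdot b=\operatorname{Re}(\bar ab)$ and $a\times b=\operatorname{Im}(\bar ab)$. The Heisenberg group is $\mathbb H=\mathbb C\times\mathbb R$, with product and left invariant contact form
$$(z,t)(z',t')=(z+z',\,t+t'+z\times z'),\qquad \omega=dt-z\times dz .$$
Vectors in $\ker\omega$ are called horizontal. Completeness refers to the metric induced by $|dz|^2+\omega^2$, and *embedded* means only injectively immersed. The congruences of $\mathbb H$ are generated by the left translations, the rotations about the $t$-axis, and $\sigma(z,t)=(\bar z,-t)$.

The sub-Riemannian area of a $C^1$ surface $\Sigma$ is the integral of the norm of $\omega|_{T\Sigma}$. A point of $\Sigma$ is *singular* if its tangent plane is horizontal. The horizontal curves in the remaining, regular, part are the *characteristic curves*. On an oriented $C^2$ surface, the mean curvature $H$ is half the signed curvature of their projections to $\mathbb C$ [13]. When $H$ is a nonzero constant, a dilation and a choice of orientation give $H=1/2$.

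Accordingly, we call a $C^1$ surface *CMC* if its regular part carries a continuous horizontal unit tangent field $Z$ whose integral curves all project to counterclockwise arcs of unit circles. By [3] and [7], this class also contains the $C^1$ weak solutions of $H=1/2$. An oriented $C^2$ surface with $H=1/2$ is *stationary* for area under a volume constraint exactly when its characteristic curves meet its singular curves orthogonally [13].

Ritoré and Rosales [12] found the CMC surfaces of revolution. As in Delaunay's list, they are a sphere (Pansu's sphere), a cylinder, unduloids and nodoids. In [13] they classified the complete stationary $C^2$ surfaces which have a singular point. The case of empty singular set remained open. Hurtado and Rosales [8] constructed further examples and noted that a classification was far from established. Local normal forms were obtained by Chiu and Liu [6] and by Chiu, Lai and Liu [5]. For $H=0$, where the characteristic curves are lines, properly embedded surfaces were described by Cheng and Hwang [1].

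For $1\le k\le\infty$, let $\mathcal M^k$ be the set of congruence classes of complete, connected, embedded $C^k$ CMC surfaces without singular points. We describe it in terms of the convex set
$$\mathcal V^k=\Big\{v\in C^{k-1}(\mathbb R/\mathbb Z,\mathbb C):\ \int_0^1v=0,\quad |v|<1\Big\}.$$
Given $v\in\mathcal V^k$, let $a(v)$ be the signed area enclosed by the closed curve $u\mapsto\int_0^uv$. This curve has length less than $1$, so $4\pi|a(v)|<1$. Put
$$\mu=\frac{2\pi}{1+\sqrt{1+4\pi a(v)}},\qquad c(u)=\mu\int_0^uv,\qquad h(u)=2\mu u+\int_0^uc\times c', \tag{1.1}$$
and let $\Sigma_v$ be the image of
$$F(u,s)=\big(c(u)+e^{is},\ h(u)+s+c(u)\times e^{is}\big),\qquad (u,s)\in\mathbb R^2. \tag{1.2}$$

**Theorem 1.3.** *Let $\Sigma$ be a complete, connected, embedded CMC surface of class $C^k$.*

*(a) If $\Sigma$ has no singular points, it is a left translate of $\Sigma_v$ for some $v\in\mathcal V^k$, and $v$ is unique up to a shift of $u$. Conversely, each $\Sigma_v$ is a properly embedded $C^k$ CMC annulus without singular points.*

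*(b) If $k\ge2$ and $\Sigma$ is stationary and has a singular point, it is congruent to Pansu's sphere or to the horizontal cylinder (4.2) below.*

The two parts are proved in Theorems 3.1 and 4.1. Part (a) is the main result. Part (b) rests on [13], and we only have to decide which of the surfaces found there are embedded.

**Remark 1.4.** Rotations act by $v\mapsto e^{i\theta}v$, and $\sigma$ acts by $v(u)\mapsto-\overline{v(-u)}$. Together with the shifts they generate a compact group $G$ acting linearly, and $\mathcal M^k=\mathcal V^k/G$. With the quotient topology this space is infinite dimensional and contractible. The vertical cylinder is $v=0$, and the unduloids are $v=\rho e^{-2\pi iu}$, $0<\rho<1$.

**Remark 1.5.** In $\mathbb R^3$, a properly embedded constant mean curvature surface of finite topology with two ends is a surface of revolution [10], while there are examples with many ends and handles [9]. In $\mathbb H$ the situation is reversed. The annuli are very flexible, but the only other topological type in Theorem 1.3 is the sphere.

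**Remark 1.6.** Each $\Sigma_v$ is invariant under vertical translation by $2\pi$ and lies in a region $0<|z-z_0|<2$. The unduloids show that the constant $2$ is sharp. In §V we prove that these same annuli describe the ends of every properly embedded CMC surface with compact boundary and compact singular set.

The proof regards a CMC surface as a curve in the three dimensional space of all possible characteristic curves. This space has a Lorentz metric, and the absence of singular points means that the curve is timelike. Conformal Lorentz structures on spaces of solutions of third order equations go back to Wünschmann and Chern [4]. The metric which appears here is the three dimensional factor of the Som–Raychaudhuri spacetime [14]. Its light cones refocus. Embeddedness traps the curve inside such a cone, and completeness then forces it to close up. Bonnesen's inequality identifies the closed curves which occur.

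## II. Background Material

This section sets up the correspondence between surfaces and curves, and proves an inequality for plane curves.

### The Space of Helices

For $q=(c,h)\in\mathbb H$ define the *helix*
$$\gamma_q(s)=q\,(e^{is},s)=(c+e^{is},\ h+s+c\times e^{is}).$$
The helices are exactly the horizontal lifts of counterclockwise unit circles. Let $T=(0,2\pi)$. Then
$$\gamma_{qT}(s)=\gamma_q(s+2\pi)=T\gamma_q(s),$$
and $\gamma_p$, $\gamma_q$ have the same image if and only if $q\in pT^{\mathbb Z}$.

Let $\Gamma(u)=(c(u),h(u))$ be a $C^k$ curve in $\mathbb H$, and put
$$\vartheta=\omega(\Gamma')=h'-c\times c'.$$
The map $F_\Gamma(u,s)=\gamma_{\Gamma(u)}(s)$ is given by (1.2), and
$$\omega(\partial_sF_\Gamma)=0,\qquad \omega(\partial_uF_\Gamma)=\vartheta+2c'\times e^{is}. \tag{2.1}$$
The second expression is the vertical component of a Jacobi field, as used in [13]. It is nonzero for all $s$ exactly when $|\vartheta|>2|c'|$, that is, when $\Gamma$ is *timelike* for the left invariant metric $4|dz|^2-\omega^2$. We call $\Gamma$ *future timelike* if
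$$\vartheta>2|c'|. \tag{2.2}$$
For such a curve, $F_\Gamma$ is a $C^k$ CMC immersion without singular points, and $Z=\partial_sF_\Gamma$.

For the converse, define the *phase* of a regular point of a CMC surface to be the number $e^{is}$ such that $dz(Z)=ie^{is}$.

**Lemma 2.3.** *Let $\Sigma$ be a $C^k$ CMC surface, not necessarily complete, without boundary or singular points. Fix $s_0$, let $C\subset\Sigma$ be the closed set of points of phase $e^{is_0}$, and define $q:C\to\mathbb H$ by $\gamma_{q(y)}(s_0)=y$. Then $C$ is a $C^k$ curve and $q$ is a $C^k$ immersion. If the integral curve of $Z$ from $y\in C$ exists for time $2\pi$, then $q$ is timelike at $y$.*

*Proof.* An integral curve of $Z$ is an arc of the helix determined by its initial point and direction. Hence $Z$ has a continuous local flow. The argument of the phase increases at unit rate along this flow, so in a flow box $C$ is a topological arc.

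At a point of phase $e^{is}$, the tangent plane contains $Z$ and is not horizontal. It therefore has an equation
$$2\,e^{is}\cdot dz=m\,\omega,$$
where $m$ is a $C^{k-1}$ function on $\Sigma$.

Let $y_j\ne y_j'$ tend to $y$ in $C$. Suppose that the normalized Euclidean chords from $q(y_j)$ to $q(y_j')$ converge to a vector $\xi$, and put $a=dz(\xi)$. Let $V(s)$ be the derivative of $q\mapsto\gamma_q(s)$ at $q(y)$ in the direction $\xi$. As long as the flow from $y$ exists, $V(s)$ is a limit of rescaled chords of the $C^1$ surface $\Sigma$, so it is tangent to $\Sigma$. As in (2.1),
$$J(s):=\omega(V(s))=\omega(\xi)+2a\times e^{is},\qquad J'(s)=2\,e^{is}\cdot a .$$
Since $dz(V)=a$, tangency says that $J'=mJ$.

The values of $J$ at three nearby values of $s$ determine $\xi\neq0$. Thus $J$ has no zero while the flow exists, and the line $\mathbb R\xi$ is determined by integrals of $m$ along the flow from $y$. This line is independent of the chosen sequences and is continuous in $y$.

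Choose a linear coordinate which does not vanish on this line. It is locally injective on the arc $q(C)$, which is therefore a graph over that coordinate. The difference quotients of the graph converge and their limit is continuous, so the arc is $C^1$. If the arc is $C^j$ with $j<k$, then the integrals of $m$ are $C^j$ along it, and so it is $C^{j+1}$. Since $q$ is the restriction of a right translation, $C$ is also $C^k$. Finally, if $J$ has no zero on an interval of length $2\pi$, then $\xi$ is timelike. $\square$

### The Light Cone

For $0\le d\le2$ let
$$g(d)=\int_0^d\sqrt{4-x^2}\,dx .$$
Thus $g(2\sin\psi)=2\psi+\sin2\psi$ for $0\le\psi\le\pi/2$, and $g(2)=\pi$. Define
$$B=\{(w,\Delta)\in\mathbb H:\ |w|<2,\quad g(|w|)<\Delta<2\pi-g(|w|)\}.$$
The boundary of $B$ is a Pansu sphere with poles at the identity and at $T$.

**Lemma 2.4.** *Write $p^{-1}q=(w,\Delta)$. The helices $\gamma_p$ and $\gamma_q$ meet if and only if $|w|\le2$ and $\Delta\equiv\pm g(|w|)\pmod{2\pi}$. In that case they meet at arbitrarily large values of both parameters. In particular, they are disjoint if $q\in pB$, and they meet without coinciding if $q\in p\,\partial B\setminus\{p,pT\}$.*

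*Proof.* By left translation we may take $p$ to be the identity. The screw motion $(z,t)\mapsto(e^{i\theta}z,t+\theta)$ takes $\gamma_{(c,h)}$ to $\gamma_{(e^{i\theta}c,h)}$, so we may also assume $w\ge0$.

The cases $w=0$ and $w>2$ are clear. If $w=2\sin\psi$ with $0<\psi\le\pi/2$, the projected circles meet at the parameters
$$s\equiv\pm(\pi/2-\psi),\qquad s'\equiv\pm(\pi/2+\psi)\pmod{2\pi}.$$
The heights agree when $s=\Delta+s'+w\sin s'$. This can be arranged exactly when $\Delta\equiv\mp(2\psi+\sin2\psi)$. Adding $2\pi$ to both parameters gives another intersection. $\square$

**Lemma 2.5.** *Let $\Gamma$ be future timelike, let $p\in\mathbb H$, and write $p^{-1}\Gamma=(w,\Delta)$. On any interval where $|w|\le2$, both functions $\Delta\pm g(|w|)$ are strictly increasing, and*
$$\Delta'\ge\big(1-\tfrac12|w|\big)\vartheta. \tag{2.6}$$

*Proof.* By left invariance $\Delta'=\vartheta+w\times w'$, so (2.6) follows from (2.2). The functions $\Delta\pm g(|w|)$ are locally Lipschitz, and almost everywhere their derivatives are
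$$\vartheta+w\times w'\pm\sqrt{4-|w|^2}\;|w|' .$$
Where $w\neq0$, split $w'$ into its radial and angular components. By the Cauchy–Schwarz inequality, the sum of the last two terms has absolute value at most $2|w'|$. The same bound is immediate where $w=0$. Since $2|w'|<\vartheta$, both derivatives are positive. $\square$

### An Inequality for Plane Curves

For a closed $C^1$ plane curve $c$, not necessarily simple or regular, let $L$ be its length and $A=\frac12\oint c\times dc$ its signed area. The isoperimetric inequality gives $4\pi|A|\le L^2$.

We also use Bonnesen's inequality [11]. If a compact convex set has perimeter $L_0$ and area $A_0$, then $rL_0\ge A_0+\pi r^2$ for every $r$ between its inradius and its circumradius. The perimeter of a segment is taken to be twice its length.

**Lemma 2.7.** *If $c$ has diameter at most $2$ and lies in no open unit disc, then $L-|A|\ge\pi$.*

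*Proof.* Let $Q$ be the convex hull of $c$, with perimeter $L_0$ and area $A_0$. Its inradius is at most $1$ and its circumradius is at least $1$. Hence $L_0-A_0\ge\pi$, and it suffices to prove
$$|A|-A_0\le L-L_0 .$$
For this we use only the diameter bound, so by approximation with inscribed polygons we may assume that $c$ is a polygon.

Parametrize lines $\ell$ by their direction $\theta\in[0,\pi)$ and signed distance $x$ from the origin. Almost every line which meets $Q$ crosses $c$ an even number $2n(\ell)\ge2$ of times. Along $\ell$, the winding number of $c$ has absolute value at most $n(\ell)$. It vanishes outside $\ell\cap Q$, which has length at most $2$. Since $A$ is the integral of the winding number, for almost every $\theta$ we get
$$|A|\le\int n(\ell)\,|\ell\cap Q|\,dx\le A_0+2\int(n(\ell)-1)\,dx ,$$
where the integrals run over the lines meeting $Q$. Crofton's formula gives $\iint(n-1)\,dx\,d\theta=L-L_0$. Averaging over $\theta$ yields $|A|-A_0\le\frac2\pi(L-L_0)\le L-L_0$. $\square$

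## III. The Nonsingular Case

We now prove part (a) of Theorem 1.3.

**Theorem 3.1.** *The map $v\mapsto\Sigma_v$ induces a bijection from $\mathcal V^k$ modulo shifts onto the set of complete, connected, embedded $C^k$ CMC surfaces without singular points, modulo left translations.*

The proof has three ingredients. The first is the constraint imposed by embeddedness.

**Lemma 3.2.** *Let $\Gamma:[u_0,u_1]\to\mathbb H$ be future timelike, with $p=\Gamma(u_0)$. Suppose that each helix $\gamma_{\Gamma(u)}$ is disjoint from $\gamma_p$ or coincides with it, and that $\Gamma$ does not pass through $pT$. Then $\Gamma(u)\in pB$ for $u_0<u\le u_1$.*

*Proof.* By Lemma 2.5, $\Gamma(u)\in pB$ for $u$ slightly larger than $u_0$. At a first exit point we would have $\Delta-g(|w|)>0$, so this point is not $p$. It is not $pT$ by assumption. Lemma 2.4 excludes every other point of $p\,\partial B$. $\square$

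Call a future timelike curve $\Gamma=(c,h):\mathbb R\to\mathbb H$ *periodic* if $\Gamma(u+1)=\Gamma(u)T$. Then $F_\Gamma$ descends to the annulus obtained by identifying $(u+1,s)$ with $(u,s+2\pi)$. Let $L$ and $A$ be the length and signed area of the closed curve $c$. By (2.2),
$$\mu:=\frac12\int_0^1\vartheta\,du=\pi-A\qquad\text{satisfies}\qquad L<\mu . \tag{3.3}$$

**Proposition 3.4.** *For a periodic curve the following are equivalent:*

*(i) $F_\Gamma$ is injective on the annulus;*

*(ii) $c$ has diameter less than $2$;*

*(iii) $c$ lies in an open unit disc;*

*(iv) $\mu<2\pi$.*

*When they hold, $F_\Gamma$ is a proper embedding of the annulus.*

*Proof.* The set $[0,1)\times\mathbb R$ is a fundamental domain for the annulus, and each helix is injectively parametrized. So (i) says that $\gamma_{\Gamma(u)}$ and $\gamma_{\Gamma(u')}$ are disjoint whenever $u<u'<u+1$. By Lemma 3.2, this implies (ii).

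Assume (ii), and apply Lemma 2.5 on $[u,u+1]$ with $p=\Gamma(u)$. Both functions $\Delta\pm g(|w|)$ increase strictly from $0$ to $2\pi$. Hence $\Gamma(u')\in pB$ for $u<u'<u+1$, and (i) follows from Lemma 2.4.

By (3.3) we have $L-|A|<\pi$, so (ii) implies (iii) by Lemma 2.7. Clearly (iii) implies (ii).

If (iii) holds, compute $A$ from the center of the disc. This gives $|A|\le L/2<\mu/2$. Then $\mu=\pi-A<\pi+\mu/2$, which is (iv).

Assume (iv), so that $L<2\pi$. The function $f(\lambda)=\lambda L-\lambda^2|A|$ is nondecreasing on $[0,1]$, because there
$$f'(\lambda)\ge L-L^2/2\pi\ge0 .$$
If $c$ had circumradius $\rho\ge1$, Lemma 2.7 applied to $c/\rho$ would give $\pi\le f(1/\rho)\le f(1)=L-|A|$. This contradicts (3.3), so (iii) holds.

Finally, $t-s$ is bounded on the fundamental domain, so the map is proper. $\square$

We call the surfaces given by Proposition 3.4 *tubes*. The next step shows that a timelike curve coming from a complete embedded surface must close up. We allow a boundary and singular points, for use in §V.

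**Proposition 3.5.** *Let $\Sigma$ be a complete embedded $C^k$ CMC surface, possibly with boundary. Let $K\subset\mathbb H$ be a compact set containing its boundary and its singular points. Suppose that $y_0=\gamma_p(s_0)$ is a point of $\Sigma$ of phase $e^{is_0}$, and that*
$$\gamma_q(s)\notin K\qquad\text{for all } q\in p\overline B,\ s\ge s_0. \tag{3.6}$$
*Then there is a periodic $C^k$ curve $\Gamma$ with $\Gamma(0)=p$ which defines a tube and satisfies $F_\Gamma([0,1]\times[s_0,\infty))\subset\Sigma$.*

*Proof.* Apply Lemma 2.3 to $\Sigma\setminus K$, obtaining the curve $C$ and the map $q$. By completeness, an integral curve of $Z$ continues for as long as its helix avoids $K$. Thus, if $y\in C$ and $q(y)\in p\overline B$, the half helix $\gamma_{q(y)}([s_0,\infty))$ is an integral curve in $\Sigma\setminus K$, and $q$ is timelike at $y$.

Any two helices obtained in this way are disjoint or coincide. Indeed, if they meet, then by Lemma 2.4 their forward halves meet. Since $\Sigma$ is embedded, they have the same tangent vector $Z$ at the common point.

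Follow $C$ from $y_0$ by arclength in the future direction. This gives a path $y(u)$ on a maximal interval $[0,b)$, where $b=\infty$ if the component of $C$ is a circle. Put $\Gamma=q\circ y=(c,h)$. Let $b_1\le b$ be maximal such that $\Gamma((0,b_1))\subset pB$. By Lemma 2.5, $b_1>0$.

If $0\le u<u'<b_1$, then $\Gamma(u')\ne\Gamma(u)T$, because the heights of $p^{-1}\Gamma(u)$ and $p^{-1}\Gamma(u')$ lie in $[0,2\pi)$. Lemma 3.2 therefore applies with any initial parameter, and gives
$$\Gamma(u')\in\Gamma(u)B\qquad\text{for }0\le u<u'<b_1. \tag{3.7}$$

We claim that $b_1<b$. Suppose instead that $b_1=b$. The bounded curve $c$ has an accumulation point $c_\infty$ as $u\to b$. Choose $u_0$ with $|c(u_0)-c_\infty|<1/2$, and write $\Gamma(u_0)^{-1}\Gamma=(w,\Delta)$ on $[u_0,b)$. By (3.7) and (2.6), $\Delta$ is increasing and less than $2\pi$. Moreover
$$\Delta'\ge\vartheta/2>|w'|\qquad\text{wherever }|w|\le1 .$$
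Each passage from $|w|=1/2$ to $|w|=1$ thus raises $\Delta$ by at least $1/2$, so there are only finitely many such passages. As $|w|<1/2$ along a sequence tending to $b$, we conclude that $|w|\le1$ near $b$. It follows that $\int^b\vartheta\,du<\infty$.

By (2.1) and (2.2), the speed of $y(u)=F_\Gamma(u,s_0)$ is at most $\frac52\vartheta$. Hence $b<\infty$, and $y(u)$ converges in $\Sigma$. The limit is outside $K$ by (3.6), so it belongs to $C$. The path can then be extended, a contradiction. This proves the claim.

Now $\Gamma(b_1)\in p\,\partial B$, and Lemma 3.2 forces $\Gamma(b_1)=pT$. Since $\Sigma$ is embedded, $y(b_1)$ is the image of $y_0$ under the flow of $Z$ for time $2\pi$. This flow takes a neighborhood of $y_0$ in $C$ onto a neighborhood of $y(b_1)$ in $C$, and it multiplies $q$ by $T$. Therefore $\Gamma|_{[0,b_1]}$ and its translates by the powers of $T$ fit together into a $C^k$ future timelike curve. After reparametrization this curve is periodic. By (3.7) it satisfies condition (ii) of Proposition 3.4. $\square$

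*Proof of Theorem 3.1.* Let $\Sigma$ be as in the theorem. Apply Proposition 3.5 with $K=\emptyset$, at any point. The flow of $Z$ is complete, so $\Sigma$ contains the whole tube of $\Gamma$. The tube is the flow-out of an open subset of $C$, so it is open in $\Sigma$. It is closed in $\mathbb H$, and hence in $\Sigma$. By connectedness it equals $\Sigma$.

It remains to parametrize the tubes. A tube determines the image of $\Gamma$, namely the set of $q$ for which it contains $\gamma_q$. There is a $C^k$ periodic parametrization with $\vartheta\equiv2\mu$, and it is unique up to a shift. Set $v=c'/\mu$. This function has mean zero, and $|v|<1$ by (2.2), so $v\in\mathcal V^k$. Left translations do not change $v$.

Since $A=\mu^2a(v)$, equation (3.3) reads $a(v)\mu^2+\mu=\pi$. Equivalently,
$$\frac1\mu=\frac{1\pm\sqrt{1+4\pi a(v)}}{2\pi}. \tag{3.8}$$
The condition $\mu<2\pi$ selects the plus sign. After the left translation taking $\Gamma(0)$ to the identity, $\Gamma$ is therefore given by (1.1).

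Conversely, let $v\in\mathcal V^k$ and define $\Gamma$ by (1.1). Then $\vartheta=2\mu>2|c'|$, the curve $c$ has period $1$, and
$$h(u+1)-h(u)=2\mu+2\mu^2a(v)=2\pi .$$
So $\Gamma$ is periodic. Since $\mu<2\pi$, Proposition 3.4 shows that $\Sigma_v$ is a tube. It is complete because it is properly embedded. The two constructions are inverse to each other. $\square$

The bound $0<|z-z_0|<2$ in Remark 1.6 follows by taking $z_0$ to be the center of the disc in Proposition 3.4(iii).

**Remark 3.9.** The quotient of $\Sigma_v$ by $T$ is an embedded torus, parametrized by $[0,1]\times[0,2\pi]$. Its area element is $J\,du\,ds$, with $J=2\mu+2c'\times e^{is}$, so its area is $4\pi\mu$. By Stokes' theorem the enclosed volume is
$$\frac12\iint(1+c\cdot e^{is})\,J\,du\,ds=2\pi\mu-2\pi A=4\pi\mu-2\pi^2 .$$
Thus area minus volume per period equals $2\pi^2$ on the whole moduli space. The areas lie in the interval $\big(8(\sqrt2-1)\pi^2,\,8\pi^2\big)$, and the loops $v=\rho e^{\pm2\pi iu}$, $0\le\rho<1$, realize every value in it.

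## IV. The Singular Case

We turn to part (b) of Theorem 1.3. We use the following facts about a complete, connected, stationary $C^2$ CMC surface. The first is due to Cheng, Hwang, Malchiodi and Yang [2]; see also [13, §4]. The other two are due to Ritoré and Rosales [13, §§4, 6].

1. The singular set consists of isolated points and $C^1$ curves. Each point of a singular curve is an endpoint of one characteristic curve on each side, and the limits of $Z$ from the two sides are opposite.
2. If there is an isolated singular point, the surface is congruent to Pansu's sphere.
3. Each singular curve is the complete horizontal lift of a line or a circle, and the characteristic curves meet it orthogonally.

**Theorem 4.1.** *A complete, connected, embedded, stationary $C^2$ CMC surface with a singular point is congruent either to Pansu's sphere or to the horizontal cylinder*
$$\{(x+iy,t):\ |y|=\sin s,\quad t-xy=s-\sin s\cos s\ \text{ for some } s\in[0,\pi]\}. \tag{4.2}$$

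*Proof.* By facts 1 and 2, we may assume that there is a singular curve. After a congruence it is $u\mapsto(u,0)$ or $u\mapsto(re^{iu},r^2u)$, with $r>0$. By fact 1, the integral curves of $Z$ either leave it on both sides or arrive at it from both sides. The map $\sigma$ preserves the curve and exchanges these two possibilities, so we assume that they leave.

The helical arcs on one side of a singular curve form a smooth family $F(u,s)$. Where $\omega(\partial_uF)\ne0$, this family is an immersion with nonhorizontal tangent plane. By continuity of the tangent plane of $\Sigma$, an arc cannot reach a singular point there. Completeness therefore keeps each arc in $\Sigma$ up to the next zero of $\omega(\partial_uF)$.

Suppose first that the singular curve is the line. The arcs on one side are
$$F(u,s)=(u-1+e^{is},\ s-\sin s+u\sin s),\qquad \omega(\partial_uF)=2\sin s .$$
For $0\le s\le\pi$ they fill the half $y\ge0$ of (4.2). The arcs on the other side fill the other half. This gives a continuous injection of the cylinder (4.2) into $\Sigma$. Its image is open by invariance of domain, and is closed because (4.2) is closed in $\mathbb H$. Hence it is all of $\Sigma$.

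We show that the second case contradicts embeddedness. Here the families of arcs are invariant under the screw motions
$$S_u(z,t)=(e^{iu}z,\ t+r^2u),$$
and $\omega(\partial_uF)=r^2-|z|^2$. An orbit of these motions off the axis is determined by $|z|$ and by $W=t-r^2\arg z$ modulo $2\pi r^2$. Along a horizontal curve,
$$dW=(|z|^2-r^2)\,d\arg z .$$
The form on the right vanishes on $|z|=r$, and its differential is twice the area form.

Each arc projects into the boundary of a unit disc which is orthogonal to the circle $|z|=r$. The center of this disc is at distance $\sqrt{1+r^2}$ from the origin, so the disc misses the origin. Let $I$ and $O$ be the areas of its parts inside and outside $|z|=r$. The inner part is convex and does not contain the center, so $0<I<O$. By Stokes' theorem, $W$ increases by $2I$ along an inner arc and by $2O$ along an outer arc.

On the given singular curve $W=0$. The inner arcs end orthogonally on the orbit $\{|z|=r,\ W=2I\}$, which is thus another singular curve. By fact 1, arcs also arrive there from the outside. So $\Sigma$ contains two screw invariant families of outer arcs. Along the first, $W$ runs from $0$ to $2O$. Along the second, it runs from $2I-2O$ to $2I$.

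On an outer arc, $|z|$ increases strictly from $r$ to a maximum $r_1$ and then decreases strictly to $r$. For $r\le\rho\le r_1$, let $D(\rho)$ be the increment of $W$ between the outgoing and incoming points with $|z|=\rho$. This function is continuous, with $D(r)=2O$ and $D(r_1)=0$. Choose $\rho\in(r,r_1)$ with $D(\rho)=2O-2I$.

At this radius, the outgoing points of the first family and the incoming points of the second have the same value of $W$. They therefore fill the same orbit. At a point of this orbit, $|z|$ would be both increasing and decreasing along $Z$, which is impossible on an embedded surface. $\square$

## V. Ends of CMC Surfaces

Korevaar, Kusner and Solomon [10] proved that properly embedded annular ends of constant nonzero mean curvature in $\mathbb R^3$ are asymptotic to Delaunay surfaces. Proposition 3.5 gives a counterpart in $\mathbb H$. It needs no topological hypothesis, and the ends coincide exactly with their models.

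**Theorem 5.1.** *Let $\Sigma$ be a connected, properly embedded $C^1$ CMC surface with compact boundary and compact singular set. Then, for some $t_1$, the set $\Sigma\cap\{|t|\le t_1\}$ is compact. The rest of $\Sigma$ is a finite disjoint union of sets $\Sigma'\cap\{t>t_1\}$ and $\Sigma'\cap\{t<-t_1\}$, where each $\Sigma'$ is a left translate of some $\Sigma_v$.*

*Proof.* The surface is complete because it is proper. Choose $R$ so that $K=\{|z|\le R,\ |t|\le R\}$ contains the boundary and the singular set.

Suppose that $\Sigma$ has a point with $|z|>R+4$, lying on the characteristic helix $\gamma_p$. Then every $\gamma_q$ with $q\in p\overline B$ misses $K$ entirely. As in the proof of Theorem 3.1, $\Sigma$ is a tube, and we are done. So assume that $|z|\le R+4$ on $\Sigma$. By properness, $\Sigma$ meets each slab $\{|t|\le t_1\}$ in a compact set.

The formula for the helices gives a constant $M$, depending only on $R$, with the following property. If $y_0=\gamma_p(s_0)\in\Sigma$, then
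$$\big|\,t(\gamma_q(s))-t(y_0)-(s-s_0)\,\big|\le M\qquad\text{for all }q\in p\overline B,\ s\in\mathbb R. \tag{5.2}$$
Put $t_0=R+M+1$ and $t_1=t_0+M$. By (5.2), condition (3.6) holds at every point of $\Sigma$ at height $t_0$. Proposition 3.5 gives a tube $\Sigma'$ containing the helix through that point. Using (5.2) again, we find that $\Sigma'\cap\{t>t_1\}\subset\Sigma$.

Every point of $\Sigma$ above height $t_1$ flows backward along $Z$ to height $t_0$. Hence the sets $\Sigma'\cap\{t>t_1\}$ cover $\Sigma\cap\{t>t_1\}$, and each of them is open in $\Sigma$.

If two of these sets meet, their tubes coincide. Indeed, the helices of the first tube which lie in the second form a nonempty closed subset of a circle. This subset is also open, since the two tubes agree near any common point above height $t_1$.

The distinct sets are therefore disjoint. Each meets the compact set $\Sigma\cap\{t=t_1+1\}$, so there are finitely many. Applying $\sigma$ gives the same conclusion below height $-t_1$. $\square$

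Embeddedness is essential in these results. If $a(v)<0$, the minus sign in (3.8) gives a second periodic curve, with $\mu>2\pi$. Its annulus is complete but not embedded, and for $v=\rho e^{-2\pi iu}$ it is a nodoid. More generally, any $C^1$ curve $c:\mathbb R\to\mathbb C$ has a lift $\Gamma$ with $\vartheta=2|c'|+1$. The metric induced by $F_\Gamma$ then dominates $du^2$ and is periodic in $s$, so it is complete. Complete immersed examples thus need not stay in any cylinder.

We have not classified the complete embedded stationary surfaces which are only $C^1$ and have singular points, since the facts quoted in §IV require two derivatives. When such a surface is proper and its singular set is compact, Theorem 5.1 determines its ends. It would be interesting to know whether there can be more than two.
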